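# A short proof of the Kim–Zaitsev rigidity theorem for type I bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Zaitsev proved that, in low codimension, transversal CR maps between boundary orbits of type I bounded symmetric domains are block diagonal. We give a short proof that uses no moving frames, no curvature equations and no earlier rigidity theorem. It needs only $C^2$ regularity.

## 1. Introduction

Let $D_{p,q}=\{z\in\mathbb C^{p\times q}:\|z\|<1\}$, with the operator norm. Its boundary is the union of the CR manifolds
$$S_{p,q,r}=\{z:\ \|z\|\le 1,\ \dim\ker(I-z^*z)=r\},\qquad 1\le r\le\min(p,q).$$
Here $S_{p,q,1}$ is the smooth hypersurface part of the boundary. (This is the indexing of [KZ15, §2].) A CR map $f$ is *transversal* if $df$ sends tangent vectors outside the complex tangent space $T^c$ to vectors outside the complex tangent space of the target. Throughout,
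$$n=p-r,\qquad m=q-r,\qquad n'=p'-r',\qquad m'=q'-r'.$$

**Theorem A.** *Let $r<q$, let $M\subset S_{p,q,r}$ be open and connected, and let $f:M\to S_{p',q',r'}$ be a transversal CR map of class $C^2$. Assume*
$$n'<2n,\qquad m'<n. \tag{$*$}$$
*Then $r'\ge r$ and, after composition with an automorphism of $D_{p',q'}$,*
$$f(z)=\operatorname{diag}\big(z,\ I_{r'-r},\ h(z)\big),$$
*where $h$ is a CR map with $\|h\|<1$. Conversely, every such $h$ gives a CR map into $S_{p',q',r'}$.*

**Theorem B.** *Let $p\ge q>1$, $p'<2p-1$ and $q'<p$. Let $\Omega$ be an open neighbourhood of a smooth boundary point of $D_{p,q}$, with $\Omega\cap D_{p,q}$ connected. Let $f:\Omega\cap\overline{D_{p,q}}\to\overline{D_{p',q'}}$ be $C^2$ and holomorphic on $\Omega\cap D_{p,q}$. Assume $f(\Omega\cap\partial D_{p,q})\subset\partial D_{p',q'}$ and $f(\Omega\cap D_{p,q})\not\subset\partial D_{p',q'}$. Then $p'\ge p$, $q'\ge q$ and, after composition with an automorphism of $D_{p',q'}$, we have $f(z)=\operatorname{diag}(z,h(z))$ with $\|h\|<1$ on $\Omega\cap D_{p,q}$.*

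In particular, Theorem B applies to proper holomorphic maps that extend smoothly near one smooth boundary point.

### Earlier work

For smooth maps, these are the two main theorems of Kim and Zaitsev [KZ15]. They are higher-rank analogues of the linearity theorem for balls of Webster, Faran and Huang [W, F, H]. The proof in [KZ15] extends the moving-frame method of [KZ13]. It normalizes the Maurer–Cartan forms block by block, analyses Gauss equations with a lemma of Ebenfelt–Huang–Zaitsev, and integrates the resulting system. It then applies two extension theorems of Kaup–Zaitsev.

I know of no other proof of Theorem A. Later work treats related situations:

- Chan [C] obtained the diagonal form without boundary regularity, for globally defined proper maps with $q'<\min(2q-1,p)$. Kim, Mok and Seo [KMS] also treat proper maps with small rank difference.
- Gao and Ng [GN] gave short proofs for maps between hyperquadrics, using orthogonality.
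- Gao applied orthogonality to Shilov boundaries, when the source is a sphere [G1, G2] or the map is holomorphic near the whole closed domain [G3]. The case $r<q$ is not covered there.

### What is new

The main contribution is the proof, which has three steps.

1. The map $f$ induces a map $g$ between manifolds of null subspaces. The argument of Schur's lemma shows that $dg(a)=\Phi aK$ on complex tangent vectors.
2. One differentiation of this formula splits off $I_{r'-r}$ and shows that $g$ comes from a map $\gamma$ of null lines.
3. The map $\gamma$ sends projective lines into projective lines, so it is linear.

The proof lowers the regularity to $C^2$. Section 7 shows that it also works in a larger range of dimensions.

Several ideas are borrowed. Induced maps on spaces of subspaces were used by Mok–Tsai [MT] and Ng [N]. Lemma 2 is modelled on the classical proof that the fibres of a Gauss map are linear. The count of orthogonal subspaces in Lemma 3 is in the spirit of [F] and [GN]. Counts related to the one in Lemma 1, but derived from the Levi form, appear in [KZ13, G3].

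We use only textbook tools: Witt's theorem, the maximum principle, Hopf's lemma, removable singularities, polarization of real-analytic identities, and the following two facts (see [B]).

- **Lewy extension.** If the Levi form of a smooth real hypersurface has eigenvalues of both signs at a point, then every $C^1$ CR function near that point extends holomorphically to a neighbourhood of the point.
- **Uniqueness.** A holomorphic function on a connected open set is zero if it vanishes on a nonempty *generic* real submanifold, that is, one for which $T+iT$ is the whole space. It is also zero if it extends continuously by zero to an open piece of smooth boundary.

## 2. Matrices as subspaces

Give $E=\mathbb C^q\oplus\mathbb C^p$ the Hermitian form $\langle(u,w),(u,w)\rangle=|w|^2-|u|^2$, linear in the first variable. Identify a matrix $z$ with its graph $V$, so that
$$V=\{(u,zu)\},\qquad V^\perp=\{(z^*w,w)\}.$$
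The group $\mathrm U(E)$ acts by automorphisms of $D_{p,q}$ that are holomorphic near its closure. If $\|z\|\le1$, the form is $\le0$ on $V$ and $\ge0$ on $V^\perp$, and both spaces have the radical
$$N=V\cap V^\perp=\{(u,zu):|zu|=|u|\}.$$
The manifold $S=S_{p,q,r}$ is given by $\dim N=r$.

Let $Q_r$ be the manifold of null $r$-planes in $E$, and define $\pi:S\to Q_r$ by $\pi(V)=N$. By Witt's theorem both manifolds are homogeneous under $\mathrm U(E)$, so $\pi$ is a submersion.

The nondegenerate space $H=N^\perp/N$ depends only on $N$. Each $V\in\pi^{-1}(N)$ splits it orthogonally:
$$H=H^+\oplus H^-,\qquad H^+=V^\perp/N,\qquad H^-=V/N.$$
Here $H^+$ is positive definite of dimension $n$, and $H^-$ is negative definite of dimension $m$. In Theorem A we have $n,m\ge1$. Let $\sigma_V$ be $\pm1$ on $H^\pm$. The fibre $\pi^{-1}(N)$ is a complex submanifold, identified by $V\mapsto H^-$ with the open set of negative definite $m$-planes in $H$.

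**Tangent vectors.** The velocity of a moving subspace $N$ is the map $a\in\operatorname{Hom}(N,E/N)$ with $ax=\dot x \bmod N$ for every curve $x(t)\in N(t)$. It is tangent to $Q_r$ exactly when the form $\langle ax,y\rangle$ on $N$ is skew-Hermitian. We call $a$ *horizontal* if this form vanishes, that is, if $a\in\operatorname{Hom}(N,H)=T^c_NQ_r$. For $e\in H$ and $\xi\in N^*$, we write $e\otimes\xi$ for the horizontal vector $x\mapsto\xi(x)e$.

Likewise, $A\in\operatorname{Hom}(V,E/V)$ is tangent to $S$ exactly when the form $\langle Ax,y\rangle$ on $N$ is skew-Hermitian. Indeed, $S$ is locally the zero set of the $r\times r$ Schur complement in the Gram matrix of $V$, whose differential is $\langle Ax,y\rangle+\langle x,Ay\rangle$. Thus $A\in T^cS$ exactly when $\langle Ax,y\rangle$ vanishes on $N$.

For $a=d\pi(A)$ and $x\in N$, differentiating the relations $x\in V$ and $x\perp V$ gives
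$$\langle ax,w\rangle=\langle Ax,w\rangle\quad(w\in V^\perp),\qquad \langle ax,v\rangle=-\langle x,Av\rangle\quad(v\in V).$$
The first expression is linear in $A$, and the second is antilinear. Hence
$$A\in T^cS\iff a\text{ is horizontal},\qquad\text{and then}\qquad d\pi(iA)=i\sigma_Va. \tag{1}$$

**Brackets.** Let $X,Y$ be smooth real vector fields. Let $s\in C^1$ and $t\in C^2$ be functions with values in a Hermitian space, such that $\langle s,Xt\rangle=\langle s,Yt\rangle=0$ identically. The product rule gives
$$\langle s,[X,Y]t\rangle=\langle Ys,Xt\rangle-\langle Xs,Yt\rangle. \tag{2}$$
Apply this on $Q_r$ to sections $s,t$ of $N$ and to horizontal fields $X,Y$ with values $a,b$ at a point. At that point:

- **(B1)** If $a=e\otimes\xi$ and $b=e'\otimes\eta$ with $e\perp e'$, then $[X,Y]$ is horizontal.
- **(B2)** If $a=e\otimes\xi$ and $b=ia$, then $\langle s,[X,Y]t\rangle=2i\langle e,e\rangle\,\xi(s)\overline{\xi(t)}$.

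The forms in (B2) span the skew-Hermitian forms. So horizontal fields and their brackets span $TQ_r$. Consequently, a $C^1$ function killed by all horizontal fields is locally constant, since the brackets also kill it in the sense of distributions.

We write $E',\pi',N',H'$ for the corresponding objects of the target.

## 3. The induced map and its differential

Let $f$ be as in Theorem A. It is holomorphic on each fibre of $\pi$. Suppose $|f(z_0)u|=|u|$. Then the norm of $z\mapsto f(z)u$ is maximal at $z_0$. By the maximum principle, this map is constant on the component through $z_0$ of the fibre in $M$.

So $\pi'\circ f$ is locally constant on fibres. On a small neighbourhood of any $V_0\in M$ we can therefore write
$$\pi'\circ f=g\circ\pi,$$
where $g$ is a $C^2$ map from an open subset of $Q_r$ to the null $r'$-planes of $E'$. We work in such a neighbourhood.

**Lemma 1.** *Let $N'=g(N)$. There are an injective linear map $\Phi:H\to H'$ and a surjective linear map $K=K_N:N'\to N$ such that*
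$$dg(a)=\Phi aK\qquad\text{for every horizontal }a. \tag{3}$$
*For every $V$ over $N$, we have $\Phi H^\pm\subset H'^\pm$, where the splittings are given by $V$ and $f(V)$.*

*Proof.* Fix $N$ and let $V$ vary over $N$. Write $\sigma=\sigma_V$ and $\sigma'=\sigma_{f(V)}$. Since $f$ is CR, (1) shows that $dg$ preserves horizontal vectors and that $dg(i\sigma a)=i\sigma'dg(a)$.

On horizontal vectors write $dg=\alpha+\beta$, with $\alpha$ complex linear and $\beta$ antilinear. These maps do not depend on $V$. Comparing linear and antilinear parts gives
$$\alpha(\sigma a)=\sigma'\alpha(a),\qquad\beta(\sigma a)=-\sigma'\beta(a).$$
Define
$$\begin{aligned}
\mathcal I&=\{\text{linear }\phi:H\to H' \text{ with }\phi H^\pm\subset H'^\pm\text{ for all }V\},\\
\mathcal J&=\{\text{antilinear }\phi:H\to H' \text{ with }\phi H^\pm\subset H'^\mp\text{ for all }V\}.
\end{aligned}$$
For $\xi\in N^*$ and $y\in N'$, the map $e\mapsto\alpha(e\otimes\xi)y$ lies in $\mathcal I$, and the map $e\mapsto\beta(e\otimes\xi)y$ lies in $\mathcal J$.

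We use the following form of Schur's lemma: *a sesquilinear form $\langle Re,e'\rangle$ on $H$ that vanishes on $H^-\times H^+$ for all $V$ is a multiple of $\langle e,e'\rangle$.* Indeed, $R$ preserves every plane in a nonempty open set of $m$-planes, where $0<m<\dim H$. Every line in one of these planes is an intersection of such planes. So $R$ has an open set of eigenvectors and is scalar.

It follows that
$$\langle\phi e,\psi e'\rangle=c(\phi,\psi)\langle e,e'\rangle\quad(\phi,\psi\in\mathcal I),\qquad \langle\phi e',\phi e\rangle=c(\phi,\phi)\langle e,e'\rangle\quad(\phi\in\mathcal J).$$
If $c(\phi,\phi)=0$, then $\phi=0$, because $\phi H^+$ and $\phi H^-$ lie in definite subspaces. So every nonzero element of $\mathcal I$ or $\mathcal J$ is injective.

A nonzero element of $\mathcal J$ would embed $H^+$ in $H'^-$, contradicting $m'<n$. Thus $\beta=0$.

If $\dim\mathcal I\ge2$, choose nonzero $\phi,\psi\in\mathcal I$ with $c(\phi,\psi)=0$. Then $\phi H^+$ and $\psi H^+$ are orthogonal $n$-planes in $H'^+$, contradicting $n'<2n$. So $\mathcal I=\mathbb C\Phi$ for some $\Phi$. By bilinearity in $(\xi,y)$, there is a linear map $K$ with $\alpha(e\otimes\xi)y=\xi(Ky)\Phi e$; we take $K=0$ if $\Phi=0$. This proves (3).

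Suppose that $K$ is not onto. Choose $\xi\ne0$ with $\xi K=0$, and a non-null $e\in H$. Extend $e\otimes\xi$ and $ie\otimes\xi$ to horizontal fields $X,Y$. At $N$, the bracket $[X,Y]$ is not horizontal, by (B2). But $dg(X)=dg(Y)=0$ at $N$. So (2), applied to sections of $g(N)$, shows that $dg([X,Y])$ is horizontal there. By (1), this contradicts transversality. Hence $K$ is onto, and $\Phi\neq0$. ∎

In particular, $r'\ge r$.

## 4. Reduction to null lines

Let $B\subset N$ be a subspace of dimension $0$ or $1$. By (3), $K_N^{-1}(B)$ is the common kernel of the maps $dg(a)$ with $a$ horizontal and $aB=0$. Its dimension is $r'-r+\dim B$. It therefore depends in a $C^1$ way on the pair $(B,N)$.

**Lemma 2.** *For fixed $B$, the space $K_N^{-1}(B)$ is a locally constant function of $N\supset B$.*

*Proof.* We may assume $\dim B<r$. We work on $\{N\in Q_r:N\supset B\}$, which is the manifold of null $(r-\dim B)$-planes in $B^\perp/B$. Its horizontal space is $\operatorname{Hom}(N/B,H)$. Let $s$ be a $C^1$ section of $K^{-1}(B)$. By the remark after (B2), it suffices to prove $Ys\in K^{-1}(B)$ for every horizontal $Y$.

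For horizontal fields $X,Y$ we have $dg(X)s=dg(Y)s=0$. This means that $Xs$ and $Ys$ lie in $N'$. Let $t$ be a section of $N'^\perp$. Then $\langle y,Wt\rangle=-\langle dg(W)y,t\rangle$ for every $y\in N'$ and every tangent vector $W$. So (2) applies to $s,t$. As $t$ is arbitrary, it gives
$$dg([X,Y])s=dg(X)(Ys)-dg(Y)(Xs).$$

At a given point, let $Y=e'\otimes\eta$ with $e'$ non-null; such vectors span the horizontal space. Take $X=e\otimes\xi$ with $0\ne e\perp e'$ and $\xi\in(N/B)^*$ arbitrary. By (B1), the left side vanishes. By (3) and the injectivity of $\Phi$,
$$\xi(KYs)\,e=\eta(KXs)\,e'.$$
The vectors $e,e'$ are independent, so $\xi(KYs)=0$ for all $\xi$. Hence $KYs\in B$. ∎

**First take $B=0$.** The null space $\ker K$ has dimension $r'-r$, is constant on the connected set $M$, and lies in every $f(V)$. So all the contractions $f(z)$ restrict to one and the same isometry on a fixed subspace of dimension $r'-r$. After unitary changes of coordinates, $f=\operatorname{diag}(f_1,I_{r'-r})$.

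The map $f_1$ satisfies the hypotheses of Theorem A with the same $n',m'$. Replacing $f$ by $f_1$, **we assume from now on that $r'=r$.** Then each $K_N$ is invertible.

**Next take $B$ to be a line.** Fix a nonzero $x_0\in N_0=\pi(V_0)$, and put $\ell_0=\mathbb Cx_0$. On the manifold of null flags $\ell\subset N$, the projection $(\ell,N)\mapsto\ell\in Q_1$ is a submersion. Choose a small neighbourhood $\mathcal O$ of $(\ell_0,N_0)$ with connected fibres. By Lemma 2,
$$\gamma(\ell)=K_N^{-1}\ell\subset g(N),\qquad(\ell,N)\in\mathcal O,$$
defines a $C^1$ map from an open piece of the hyperquadric $Q_1\subset\mathbb P(E)$ to the null lines of $E'$.

The map $\gamma$ is CR. For $r=1$, we have $\gamma=g$, and this follows from (3). For $r\ge2$, the restriction of $\gamma$ to $\mathbb P(N)$ is projective linear near $\ell$. So $d\gamma_\ell$ is complex linear on $\operatorname{Hom}(\ell,N/\ell)$. As $N$ varies, the spaces $N/\ell$ cover an open piece of the null cone of the indefinite nondegenerate space $\ell^\perp/\ell$, and hence span that space. Thus $d\gamma_\ell$ is complex linear on $T^c_\ell Q_1=\operatorname{Hom}(\ell,\ell^\perp/\ell)$.

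The Levi form of $Q_1$ has signature $(p-1,q-1)$, and $p,q\ge2$. By Lewy's theorem, $\gamma$ extends holomorphically to a neighbourhood of $\ell_0$ in $\mathbb P(E)$. Write $\gamma[x]=[G(x)]$, with $G$ holomorphic and nonzero on a small ball about $x_0$ in $E$. Shrink $\mathcal O$ accordingly.

Since $G$ sends null vectors to null vectors, polarization gives, near $x_0$,
$$\langle x,y\rangle=0\ \Longrightarrow\ \langle G(x),G(y)\rangle=0. \tag{4}$$
Also, given $e\in N_0^\perp$, choose a curve $N(t)$ through $N_0$ with horizontal initial velocity, and $x(t)\in N(t)$ with $x(0)=x_0$ and $\dot x(0)=e$. Differentiating $G(x(t))\in g(N(t))$ and using (3), we get
$$\partial_eG(x_0)\equiv\kappa\,\Phi e\pmod{g(N_0)}, \tag{5}$$
where $KG(x_0)=\kappa x_0$ and $\kappa\ne0$. In particular, $\operatorname{rank}d\gamma_{\ell_0}\ge\dim H\ge2$.

## 5. Linearity

**Lemma 3.** *The holomorphic map $\gamma$ sends pieces of projective lines into projective lines.*

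*Proof.* A holomorphic curve $c(t)$ in $E'\setminus\{0\}$ lies in a $2$-plane exactly when $c\wedge\dot c\wedge\ddot c\equiv0$. So we must show that the holomorphic function
$$\Theta(x,e)=G(x)\wedge\partial_eG(x)\wedge\partial_e^2G(x)$$
vanishes identically.

The independent pairs $(x,e)$ that span a null $2$-plane form a generic real submanifold of $E\times E$. Indeed, its defining functions $\langle x,x\rangle$, $\langle x,e\rangle$, $\langle e,x\rangle$, $\langle e,e\rangle$ have independent $(1,0)$-differentials. By uniqueness, it suffices to prove $\Theta=0$ on a nonempty open piece of this submanifold.

If $r\ge2$, this is immediate, because $\gamma$ is projective linear on $\mathbb P(N)$ near $\ell$ for every $(\ell,N)\in\mathcal O$.

Let $r=1$. Fix $V$ near $V_0$, with radical $\mathbb Cx$ and $x$ near $x_0$. We first claim that
$$\partial_eG(x),\ \partial_e^2G(x)\in f(V)^\perp\qquad\text{for all }e\in V^\perp. \tag{6}$$
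Extend $x$ to a local section of $V\mapsto\pi(V)$, and let $L$ be a $(1,0)$ vector field on $M$. Since $L$ kills $z^*$ and $f(z)^*$, it preserves sections of $V^\perp=\{(z^*w,w)\}$ and sections of $f(V)^\perp$. Now $x$ is a section of the first bundle, and $G(x)$ is a section of the second. Hence $Lx,L^2x\in V^\perp$, and
$$dG_x(Lx)\in f(V)^\perp,\qquad d^2G_x(Lx,Lx)+dG_x(L^2x)\in f(V)^\perp.$$
If $L$ is the $(1,0)$ part of $A\in T^cS$ and $a=d\pi(A)$, then (1) gives $Lx\equiv\frac12(1+\sigma_V)ax \pmod x$. This is an arbitrary element of $H^+$. After rescaling the section, $Lx$ can therefore be any vector of $V^\perp\setminus\mathbb Cx$ at our point. This proves (6).

Suppose that $\Theta(x,\cdot)\not\equiv0$ on $V^\perp$. Then it is not identically zero on some complement of $\mathbb Cx$ in $V^\perp$. That complement is positive definite of dimension $n$. It has an orthonormal basis $e_1,\dots,e_n$ with $\Theta(x,e_j)\ne0$ for all $j$, since each of these conditions holds on a dense open subset of the connected real-analytic manifold of orthonormal bases.

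For $j\ne k$, we have $x+se_j\perp x+te_k$. So (4) gives
$$\langle G(x+se_j),G(x+te_k)\rangle=0\qquad\text{for all small }s,t\in\mathbb C.$$
By (6), the vectors $\partial_{e_j}G(x)$ and $\partial^2_{e_j}G(x)$ span a $2$-plane in the positive definite space $H'^+=f(V)^\perp/\mathbb CG(x)$. Differentiating the last identity in $s$ and $\bar t$ shows that these $n$ planes are mutually orthogonal. Thus $2n\le n'$, contradicting $(*)$.

So $\Theta(x,\cdot)=0$ on $V^\perp$. As $V$ varies over $\mathbb Cx$, the spaces $V^\perp$ cover an open subset of $x^\perp$. Hence $\Theta(x,e)=0$ for all null $x$ near $x_0$ and all $e\perp x$, which is more than we need. ∎

**Lemma 4.** *The map $\gamma$ is induced by a linear isometric embedding $\iota:E\to E'$.*

*Proof.* Linearity is a local form of the fundamental theorem of projective geometry, and we include the argument. Use affine coordinates centred at $\ell_0$ and $\gamma(\ell_0)$, and put $\Lambda=d\gamma_0$. By (5), $\operatorname{rank}\Lambda\ge2$.

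Lines through $0$ go into lines through $0$. So $\gamma(\zeta)=\nu(\zeta)\Lambda\zeta$ off $\ker\Lambda$, with $\nu$ a holomorphic function. As $\ker\Lambda$ has codimension at least $2$, the function $\nu$ extends across it, and $\nu(0)=1$. With $\mu=1/\nu$, we have $\gamma=[\mu(\zeta):\Lambda\zeta]$. Lemma 3 now gives
$$(\mu,\Lambda\zeta)\wedge(\partial_e\mu,\Lambda e)\wedge(\partial_e^2\mu,0)=0,$$
that is, $(\partial_e^2\mu)\,\Lambda\zeta\wedge\Lambda e=0$. Since $\Lambda\zeta\wedge\Lambda e\ne0$ on a dense set, $\mu$ is affine. So $\gamma$ is induced by a linear map $\iota$, and we may take $G=\iota$.

Write $\langle\iota x,\iota y\rangle=\langle Rx,y\rangle$. By (4), every $x$ near $x_0$ is an eigenvector of $R$, so $R$ is scalar. Applying (5) to a positive vector $e\in V_0^\perp$ shows that this scalar is positive. Rescale $\iota$ to make it $1$. ∎

## 6. Proofs of the theorems

*Proof of Theorem A.* By §4 we may assume $r'=r$. By Lemma 4, $g(N)=\iota N$ for $N$ near $N_0$. Since $V_0$ was arbitrary, $\pi'\circ f$ is real-analytic on $M$. By connectedness, one and the same $\iota$ satisfies $\pi'(f(V))=\iota\,\pi(V)$ on all of $M$.

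Differentiating gives $dg(a)\,\iota x=\iota\,ax$ for $x\in N$. So at every point, the map $H\to H'$ induced by $\iota$ is a multiple of $\Phi$. The last assertion of Lemma 1 then yields
$$\iota V\subset f(V),\qquad\iota(V^\perp)\subset f(V)^\perp.$$
By Witt's theorem, after composing $f$ with an element of $\mathrm U(E')$, we may assume that $\iota$ is the standard inclusion of $\mathbb C^q\oplus\mathbb C^p$ in $\mathbb C^{q'}\oplus\mathbb C^{p'}$. The two inclusions now read
$$f(z)\binom u0=\binom{zu}0,\qquad f(z)^*\binom w0=\binom{z^*w}0.$$
This says that $f(z)=\operatorname{diag}(z,h(z))$. The block $h$ is CR, and $\|h\|<1$ because $\ker(I-f^*f)$ has dimension exactly $r$. Restoring the block $I_{r'-r}$ and permuting coordinates gives the stated form.

The converse is immediate from the definition of $S_{p',q',r'}$. ∎

*Proof of Theorem B.* The function $\dim\ker(I-f^*f)$ is upper semicontinuous. So it takes its minimum $r'\ge1$ over $\Omega\cap S_{p,q,1}$ on some connected open piece $M$. The hypotheses imply $(*)$ with $r=1$.

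We check transversality at $z_0\in M$. Choose unit vectors $u,w$ with $f(z_0)u=w$, and put $\psi(z)=w^*f(z)u$. Then $|\psi|\le1=\psi(z_0)$. The function $\psi$ is not constant, since otherwise $\|f\|\equiv1$ on $\Omega\cap D_{p,q}$. By Hopf's lemma, $d\psi(z_0)\ne0$.

The complex linear functional $A\mapsto w^*Au$ vanishes on $T^c_{f(z_0)}S_{p',q',r'}$, and $TM+iTM=\mathbb C^{p\times q}$. Hence $df(T_{z_0}M)$ is not contained in the complex tangent space of the target. As $T^cM$ has real codimension one in $TM$, the map $f|_M$ is transversal.

By Theorem A, $f=\operatorname{diag}(z,I_{r'-1},h)$ on $M$, after an automorphism. By boundary uniqueness, the same form holds on $\Omega\cap D_{p,q}$. The image of this set is not contained in $\partial D_{p',q'}$, so $r'=1$. Finally, $\|h\|\le1$ everywhere and $\|h\|<1$ near $M$. The maximum principle gives $\|h\|<1$ on $\Omega\cap D_{p,q}$. ∎

## 7. A larger range of dimensions

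This section is not needed for Theorems A and B.

**Proposition C.** *Let $p\ge q>r$, $p'\ge q'$ and $n\ge2$. In Theorem A, replace $(*)$ by*
$$m'<n+m,\qquad\text{and}\qquad n'<2n\ \text{ or }\ m'<2m. \tag{$**$}$$
*Then the conclusion holds for $f$ or for its transpose $f^t$. When $r'\ge2r$, this conclusion fails for some $f$ whenever $(**)$ fails.*

*Proof.* In the proof of Lemma 1, suppose that $\phi\in\mathcal I$ and $\psi\in\mathcal J$ are both nonzero, hence injective. The complex bilinear form $\langle\phi e,\psi e'\rangle$ vanishes on $H^+\times H^+$ for every $V$. Since $n\ge2$, these products cover an open subset of $H\times H$. So $\phi H\perp\psi H$. Then $H'^-$ contains $\phi H^-\oplus\psi H^+$, contradicting $m'<n+m$.

Thus, at each point, $dg$ is either linear or antilinear on horizontal vectors. It is nonzero there, by the transversality argument in Lemma 1. By continuity, the same alternative holds throughout $M$.

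Transposition changes the radical by the antilinear map $(u,w)\mapsto(\bar w,\bar u)$, so it interchanges the two alternatives. We may therefore assume $\beta=0$. If we have transposed, the new $n'$ is the old $m'<n+m\le2n$. So in either case $n'<2n$ or $m'<2m$.

If $n'<2n$, the rest of the proof of Theorem A is unchanged. If $m'<2m$, count orthogonal subspaces of $H'^-$ instead of $H'^+$ in Lemmas 1 and 3. In Lemma 3 this means using $V$, $f(V)$ and $(0,1)$ vector fields in place of $V^\perp$, $f(V)^\perp$ and $(1,0)$ vector fields.

Finally, suppose that $r'\ge2r$ and $(**)$ fails. Then one of the maps
$$\operatorname{diag}(z,z,I_{r'-2r},0),\qquad\operatorname{diag}(z,z^t,I_{r'-2r},0)$$
fits into $\mathbb C^{p'\times q'}$ and is a transversal CR map into $S_{p',q',r'}$. The radicals of its values intersect in a space of dimension $r'-2r$. For the normal form and its transpose, this dimension is $r'-r$. ∎
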